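\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Local Model for Quadratures and Photon Counts of Lossy Gaussian Light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In a Comment \cite{BWW} on the Bell test proposed in Ref.~\cite{Ralph}, Banaszek, Walmsley, and W\'odkiewicz derived from the Wigner function a local hidden variable (LHV) model for the quadratures of a parametric source. They also showed that their model fails for intensities. Below we construct one model that covers both kinds of measurement, for every bipartite Gaussian state, provided that the light is attenuated by a sufficiently large but finite factor. The model is exact at all photon numbers, allows a continuum of settings, and assumes no dark counts or other added noise. Some loss is unavoidable, since one ideal counter per station can violate a Bell inequality with a two-mode squeezed vacuum \cite{BW}.

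The closest earlier result is that of Jabbour and Brask \cite{JB}, who extend the Wigner model by moving Gaussian noise from the state to the detectors. For displaced photodetection on a lossy squeezed vacuum their model needs detector noise, and its range shrinks to zero transmissivity when that noise vanishes. They ask whether their criterion is also necessary for locality. We shall see that it is not. Das {\em et al.}\ \cite{Das} found an exact model for weak-field homodyning of a single photon, but only a partial one for the squeezed-light scheme of Ref.~\cite{GPY}. Joint measurability cannot fill the gap, because displaced photodetectors remain incompatible under any pure loss \cite{MRR}. Our construction borrows from models of the detection loophole \cite{Pearle,Larsson,Gisin} and from Ref.~\cite{Das} the idea of sending failed attempts to frequent outcomes. Guessing a measurement vector to finite precision gives approximate models in finite dimension \cite{MP}. Here the dimension is infinite, and the error of the guess is removed exactly.

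By an {\em apparatus with $M$ counters} we mean a finite circuit of Gaussian ancillas, Gaussian unitaries, homodyne and heterodyne detectors, and at most $M$ ideal single-mode photon-number-resolving counters. Feed-forward and classical processing are allowed, so on/off detectors and additional losses are included. We call the apparatus {\em passive} if its ancillas are coherent and its unitaries are interferometers and displacements. Let $\rho_\eta$ denote the state $\rho$ after pure loss with transmissivity $\eta$ on every mode. Our result is the following.

\medskip
{\em For every Gaussian state $\rho$ of finitely many modes shared by two stations $A$ and $B$, there is a constant $C$ with this property. For every $M$ and every
\begin{equation}
\eta\le e^{-C\kappa},\qquad \kappa=5^M,
\label{main}
\end{equation}
a single LHV model reproduces the joint outcome distributions of $\rho_\eta$ for all pairs of apparatuses with $M$ counters. If only passive apparatuses are used, one may take $\kappa=M+1$.}
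\medskip

We begin by simplifying the state. Every Gaussian state is a classical mixture of displaced copies of one pure centered Gaussian state, and loss only rescales the displacement. We make the displacement a hidden variable and absorb it into the apparatuses. The responses below are built from amplitudes by Borel operations, sums, and integrals, so they depend measurably on it. By the Bloch--Messiah reduction \cite{Braunstein} it then suffices to consider
\begin{equation}
|\psi\rangle={\cal N}\exp\Big(\frac12\sum_j\lambda_j b_j^{\dagger2}\Big)|0\rangle,
\qquad b_j^\dagger=e_j\cdot a^\dagger,\qquad 0<\lambda_j<1,
\end{equation}
where the $e_j$ are orthonormal vectors in $\mathbb C^{d_A}\oplus\mathbb C^{d_B}$. We may assume that their span $S$ projects onto each summand, since empty local modes can be counted as ancillas. If a station is left with no modes, there is nothing to prove. Put $d=d_A+d_B$. The constants $C,C_1,C_2,T$ depend only on the state, and $C$ may change from line to line.

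A setting $x$ of station $A$ is a choice of apparatus. We purify its ancillas, heterodyne all discarded modes, and keep the complete record $\omega$. This only refines the measurement. Let $f_i$ be the amplitude of the record for the Fock input $|i\rangle$, where $i$ is a multi-index. With respect to a measure $\mu_x$ on records,
\begin{equation}
\int f_i\,\bar f_{i'}\,d\mu_x=\delta_{ii'} ,
\label{complete}
\end{equation}
and $f(z)=\sum_i f_iz^i/\sqrt{i!}$ is the amplitude for the input $e^{z\cdot a^\dagger}|0\rangle$.

Let $t=T\eta$, with $T$ a large constant fixed later, and assume $\tau=td<1/2$. By Eq.~(\ref{complete}), the numbers $t^n\sum_{|i|=n}|f_i|^2$ have integrals at most $\tau^n$. For almost every record they therefore attain a maximum $w$ over $n$. We discard the other records and those with $w=0$. The smallest maximizing $n$ will be called the {\em level} of $\xi=(x,\omega)$. Define
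\begin{equation}
F(z)=f(\sqrt t\,z)/\sqrt w,\qquad dm_x=w\,d\mu_x .
\end{equation}
Every homogeneous part of $F$ has Fock norm at most one, and the part whose degree is the level has norm one. For every setting,
\begin{equation}
m_x(\text{level }k)\le\tau^k,\qquad m_x(\text{level }0)\ge1-2\tau ,
\label{mass}
\end{equation}
where the second bound follows from $|f_0|^2\le w$ and Eq.~(\ref{complete}). For station $B$ we define $\zeta=(y,\omega')$, $G$, and $m'_y$ in the same way. With $\Psi(z)=F(z_A)G(z_B)$, the joint density of the records relative to $m_x\otimes m'_y$ is
\begin{equation}
p(\xi,\zeta)=\sum_{I,J}\sigma_{IJ}\Psi_I\bar\Psi_J,\qquad
\sigma_{IJ}=t^{-(|I|+|J|)/2}\langle I|\rho_\eta|J\rangle .
\label{p}
\end{equation}

For a real function $e(\xi,\zeta)$, let $\|e\|$ be the infimum of $\sum_n\sup|\phi_n|\sup|\chi_n|$ over real expansions $e=\sum_n\phi_n(\xi)\chi_n(\zeta)$. We write $1_k$ and $1_c$ for the indicators of a level $k$ and of a set $c$, with a prime for station $B$. The model rests on three estimates, valid for $\eta\le1/2$, which we prove after constructing it.

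\begin{itemize}
\item[(i)] $\|p\|\le2$ and $\|1_01_0'(p-\sigma_{00})\|\le0.002$.
\item[(ii)] If both levels are at most $L$, where $L\ge1$, then $p\ge e^{-C_1L}$.
\item[(iii)] For $k\ge1$, the points $\xi$ of level $k$ can be divided into at most $e^{C_2\kappa k}$ cells $c$, with representatives $\xi_c\in c$, such that $\|1_c[p-p(\xi_c,\cdot)]\|\le e^{-C_1k}/20$. The same holds for station $B$.
\end{itemize}

For $C$ large enough, condition (\ref{main}) guarantees $\eta\le1/2$ and
\begin{equation}
\tau\le\delta\equiv\tau e^{C_2\kappa}\le\min\{10^{-4},\,e^{-C_1}/100\},\qquad \sigma_{00}\ge1/2 .
\label{small}
\end{equation}
For the last inequality note that $\sigma_{00}\ge1-\eta\langle N\rangle$, where $N$ is the total photon number before the loss.

Write $\langle\phi\rangle=\int\phi\,dm_x$ for the mass of a function $\phi(\xi)$. Call $\phi$ {\em balanced} if its mass does not depend on $x$, and likewise for station $B$. By Eq.~(\ref{complete}), $p$ is balanced in each variable when the other is fixed. Call a function of $(\xi,\zeta)$ {\em local} if it is a countable sum $\sum_n\phi_n\otimes\chi_n$ of products of nonnegative balanced functions. Our task is to show that $p$ is local. The hidden variable is then $n$, drawn with probability $\langle\phi_n\rangle\langle\chi_n\rangle$, and the responses are $\phi_n\,dm_x/\langle\phi_n\rangle$ and $\chi_n\,dm'_y/\langle\chi_n\rangle$.

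The basic device is the identity
\begin{equation}
u\otimes v+\sum_n c_n\,\phi_n\otimes\chi_n
=\Big(1-\sum_nc_n\Big)u\otimes v+\sum_{n,\pm}\frac{c_n}{2}(u\pm\phi_n)\otimes(v\pm\chi_n).
\label{mix}
\end{equation}
It shows that the left side is local whenever all factors are balanced, $|\phi_n|\le u$, $|\chi_n|\le v$, $c_n\ge0$, and $\sum_nc_n\le1$.

Let $s_A=1_0/\langle1_0\rangle$ be the normalized density on level zero, so that $1_0\le s_A\le1_0/(1-2\tau)$. Fix a reference setting $x_0$ and define
\begin{equation}
\Pi_A\phi=\phi-\langle\phi\rangle s_A,\qquad
{\cal B}_A\phi=\Pi_A\phi+\langle\phi\rangle_{x_0}s_A,\qquad
{\cal F}^A_k\phi=1_{\le k}\phi+\langle1_{>k}\phi\rangle s_A ,
\end{equation}
and similarly for $B$. The map $\Pi_A$ produces functions of zero mass. The map ${\cal B}_A$ produces balanced functions and leaves balanced functions unchanged. The map ${\cal F}^A_k$ moves all outcomes above level $k$ to level zero, preserving mass and positivity. By Eq.~(\ref{mass}), ${\cal B}_A$ and ${\cal F}^A_k$ increase the supremum norm by factors of at most 4 and 2, and the same bounds hold for $\|\cdot\|$.

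In each submodel one station leads. It reports a high-level outcome only in a cell named by the hidden variable, and otherwise reports level zero. The other station always answers from a distribution adapted to that cell. For a cell $c$ of $A$ at level $k$, and a cell $c'$ of $B$ at level $l$, these distributions are proportional to
\begin{equation}
h_c={\cal F}^B_k\,p(\xi_c,\cdot),\qquad h'_{c'}={\cal F}^A_{l-1}\,p(\cdot,\zeta_{c'}).
\end{equation}
Both functions are balanced. By (i) and (ii), $e^{-C_1k}\le h_c\le4$ on the levels up to $k$, and $h_c$ vanishes above them. Likewise $e^{-C_1l}\le h'_{c'}\le4$ on the levels up to $l-1$, and $h'_{c'}$ vanishes above them. Set
\begin{equation}
\Lambda_B=\sum_{k\ge1}2\tau^k\sum_{c\text{ of level }k}h_c,\qquad
\Lambda_A=\sum_{l\ge1}2\tau^l\sum_{c'\text{ of level }l}h'_{c'} .
\end{equation}
By (iii), each of these balanced functions is at most $9\delta^{\max(n,1)}$ on level $n$. For $k,l\ge1$ put
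\begin{equation}
U_k=1_k\big({\cal F}^B_kp-\Lambda_A\otimes s_B\big),\qquad
V_l=1'_l\big({\cal F}^A_{l-1}p-s_A\otimes\Lambda_B\big).
\end{equation}
The submodels are
\begin{equation}
L_c=\Pi_A(1_cU_k)+2\tau^k s_A\otimes h_c,\qquad
L'_{c'}=\Pi_B(1'_{c'}V_l)+2\tau^l h'_{c'}\otimes s_B .
\end{equation}

To see that $L_c$ is local, consider $e=1_c(U_k-h_c)$. Estimate (iii) and Eq.~(\ref{small}) give
\begin{equation}
\|e\|\le 2e^{-C_1k}/20+10\delta^k\le e^{-C_1k}/5 .
\end{equation}
The function $e$ is balanced in $\zeta$, so $e={\cal B}_Be$. It vanishes unless $\xi\in c$ and the level of $\zeta$ is at most $k$. Take a nearly optimal expansion of $e$, restrict its factors to these sets, and apply ${\cal B}_B$. This yields $e=\sum_nc_n\phi_n\otimes\chi_n$ with $c_n\ge0$, $\sum_nc_n\le1$, $|\phi_n|\le1_c$, and balanced $\chi_n$ obeying $|\chi_n|\le h_c$. Hence
\begin{equation}
L_c=u\otimes h_c+\sum_nc_n\,\Pi_A\phi_n\otimes\chi_n,\qquad
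u=1_c+\big(2\tau^k-\langle1_c\rangle\big)s_A .
\end{equation}
The function $u$ has mass $2\tau^k$ for every setting. Since $\langle1_c\rangle\le\tau^k$, we have $|\Pi_A\phi_n|\le1_c+\langle1_c\rangle s_A\le u$, and Eq.~(\ref{mix}) applies. The argument for $L'_{c'}$ is the same.

The sum of all submodels is the local function
\begin{equation}
{\cal L}=\sum_k\Pi_AU_k+s_A\otimes\Lambda_B+\sum_l\Pi_BV_l+\Lambda_A\otimes s_B .
\label{sum}
\end{equation}
If $\xi$ has level $k\ge1$, then $s_A(\xi)=0$ and Eq.~(\ref{sum}) becomes
\begin{equation}
{\cal L}=\big({\cal F}^B_kp-\Lambda_As_B\big)+\Pi_B(1'_{>k}\,p)+\Lambda_As_B=p .
\end{equation}
If $\zeta$ has level $l\ge1$, it becomes
\begin{equation}
{\cal L}=\Pi_A(1_{\ge l}\,p)+s_A\Lambda_B+\big({\cal F}^A_{l-1}p-s_A\Lambda_B\big)=p .
\end{equation}
Thus $p-{\cal L}$ vanishes unless both levels are zero.

On this last block, the bounds $\|U_k\|,\|V_l\|\le5$ and Eq.~(\ref{mass}) give $\|1_01'_0{\cal L}\|\le12\tau+20\delta$. Also $\|1_0\otimes1'_0-s_A\otimes s_B\|\le5\tau$. Together with (i), this shows that
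\begin{equation}
p-{\cal L}=\sigma_{00}\,s_A\otimes s_B+e_0,\qquad \|e_0\|\le0.002+37\delta<0.01 .
\end{equation}
The remainder $e_0$ is balanced in both variables, so it equals ${\cal B}_A{\cal B}_Be_0$. It therefore has an expansion in balanced factors bounded by $s_A$ and $s_B$, with $\sum_nc_n\le0.16<\sigma_{00}$. By Eq.~(\ref{mix}), $p-{\cal L}$ is local, and so is $p$. This completes the model.

We now derive the three estimates, starting with (i). A Gaussian state has $K=\langle(1+\epsilon)^N\rangle<\infty$ for some $\epsilon>0$. The probability that $n$ photons survive is at most $\eta^n\langle\binom Nn\rangle\le K(\eta/\epsilon)^n$. Positivity of $\rho_\eta$ then gives
\begin{equation}
|\sigma_{IJ}|\le K\beta^{|I|+|J|},\qquad\beta=(\epsilon T)^{-1/2}.
\label{decay}
\end{equation}
Fix $T\ge100$ so large that $\beta\le1/4$ and $K[(1-\beta)^{-2d}-1]\le10^{-3}$. Each term of Eq.~(\ref{p}) is $\sigma_{IJ}$ times a product of two complex local factors of modulus at most one. Its real part thus has norm at most $2|\sigma_{IJ}|$. The remaining term $\sigma_{00}|F_0|^2|G_0|^2$ has norm at most one, and it equals $\sigma_{00}$ when both levels are zero. This proves (i).

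Estimate (ii) is where the Gaussian form of the state is essential. The Cauchy--Schwarz inequality gives
\begin{equation}
|F(z)|\le\sum_n|z|^n/\sqrt{n!}\le\sqrt2\,e^{|z|^2},\qquad|\Psi(z)|\le2e^{|z|^2}.
\label{growth}
\end{equation}
Let $X_j$ be independent standard real Gaussian variables, and define on $S$ the entire function
\begin{equation}
\Phi(z)=\mathbb E\,\Psi(z+Y),\qquad Y=\sum_j\sqrt{\lambda_j/T}\,X_je_j .
\end{equation}
We model the loss by beam splitters, project the reflected light onto coherent states, and use $\exp(\lambda b^{\dagger2}/2)|0\rangle=\mathbb E\exp(\sqrt\lambda Xb^\dagger)|0\rangle$. The result is
\begin{equation}
p\ge{\cal N}^2\int\prod_j\frac{d^2u_j}{\pi}\,e^{-|u_j|^2+(1-\eta)\lambda_j{\rm Re}\,u_j^2}\,
\Big|\Phi\Big(\sqrt{\tfrac{1-\eta}{T}}\sum_j\lambda_ju_je_j\Big)\Big|^2 .
\end{equation}
For polynomial $F$ and $G$ this is an equality, and the general case follows by truncation and Fatou's lemma.

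The weight is at least $e^{-2|u|^2}$, so a change of variables gives $\int_S|\Phi|^2e^{-C|z|^2}\le Cp$. The mean value inequality on unit balls then yields $|\Phi(z)|\le Cp^{1/2}e^{C|z|^2}$. On the other hand, Eq.~(\ref{growth}) implies $|\Phi(z)|\le Ce^{2|z|^2}$. A weighted geometric mean of these two bounds gives $|\Phi(z)|\le Cp^{\theta}e^{3|z|^2}$, with $\theta>0$ depending only on the state.

Let $Y'$ be an independent copy of $Y$. The distribution of $Y+iY'$ is invariant under phase rotations, so $\Psi(z)=\mathbb E\,\Phi(z+iY')$ by the mean value property. Since $T\ge100$, all these averages converge and
\begin{equation}
|\Psi(z)|\le Cp^{\theta}e^{6|z|^2},\qquad z\in S .
\label{stab}
\end{equation}

It remains to find a point at which $\Psi$ is not too small. Let $k\le L$ be the level of $F$. Its part of degree $k$ has mean square one under the standard complex Gaussian measure, for which the mean of $|z_A|^{2k}$ is at most $(dk)^k$. Hence this part has modulus at least one somewhere on the sphere $|z_A|=\sqrt{dk}$. By Cauchy's estimate, so does $F$. Because $S$ projects onto both summands, there are $z',z''\in S$ of norm at most $C\sqrt L$ with $|F(z'_A)|\ge1$ and $|G(z''_B)|\ge1$.

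Restrict $F$ and $G$ to the complex line $z'+s(z''-z')$. On the disc $|s|\le2$, both are bounded by $e^{W}$ with $W=CL$. By subharmonicity, the mean of $\ln|F|$ on the circle $|s|=2$ is nonnegative. The function $W-\ln|G|$ is nonnegative and superharmonic, and it is at most $W$ at $s=1$. The Poisson kernel of that point is at least $1/3$, so the mean of $\ln|G|$ on the circle is at least $-2W$. Hence $|\Psi|\ge e^{-2W}$ at some point of $S$ with norm at most $C\sqrt L$. Inserting this point into Eq.~(\ref{stab}) proves (ii).

The structure of the apparatus enters the estimates only through (iii). For a fixed record all feed-forward choices are fixed. Write each counter projection $\langle\nu_j|$ as $\partial_{u_j}^{\nu_j}\langle0|e^{u_ja}/\sqrt{\nu_j!}$ at $u_j=0$. The rest of the circuit is Gaussian, and its amplitude is the exponential of a quadratic polynomial in $z$ and $u\in\mathbb C^M$. Therefore
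\begin{equation}
F(z)=c_0\,e^{q(z)}H(v+Rz),\qquad
H(v)=\partial_u^\nu\,e^{u\cdot v+u\cdot\Gamma u/2}\big|_{u=0},
\label{form}
\end{equation}
with $q$ a quadratic polynomial vanishing at zero, $R$ a matrix, and $\Gamma$ a symmetric matrix.

We claim that the vector of coefficients $(F_i)_{|i|\le n}$ lies in the closure of the image of one polynomial map, of degree at most $\Delta$ in $D$ real variables. Here
\begin{equation}
\Delta=2(n+1)^{M+1},\quad D\le C4^M\quad\text{in general};\qquad
\Delta=2n+1,\quad D\le C(M+1)\quad\text{in the passive case}.
\label{dim}
\end{equation}
The point is that these bounds do not depend on the counts $\nu_j$.

In a passive apparatus coherent inputs remain coherent, so $\Gamma=0$. If all $v_j\ne0$, then $F$ is a multiple of $e^{q(z)}\prod_j[1+(Rz)_j/v_j]^{\nu_j}$. Its coefficients are polynomials of the stated degree in the prefactor, the coefficients of $q$, the ratios $R_{ji}/v_j$, and the $\nu_j$, all regarded as free variables. The case $v_j=0$ is a limit.

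In general, the generating function in Eq.~(\ref{form}) gives $(v_i\partial_i+\sum_j\Gamma_{ij}\partial_i\partial_j)H=\nu_iH$ for each $i$. The derivatives $H_\alpha=\partial^\alpha H(v)$ therefore obey
\begin{equation}
\sum_j\Gamma_{ij}H_{\alpha+\hat\imath+\hat\jmath}=(\nu_i-\alpha_i)H_\alpha-v_iH_{\alpha+\hat\imath},
\label{rec}
\end{equation}
where $\hat\imath$ and $\hat\jmath$ are unit multi-indices. Every multi-index of order $n'>M$ can be written as $\alpha+2\hat\imath$. Choosing one such equation for each of them gives a square linear system, of size at most $(n'+1)^M$, for the derivatives of order $n'$. Its matrix is the identity when $\Gamma$ is the identity, so its determinant is a nonzero polynomial in $\Gamma$.

Multiply the $H_\alpha$ with $|\alpha|\le n$ by the product of these determinants for $M<n'\le n$. By Cramer's rule, the results are polynomials of degree at most $(n+1)^{M+1}$ in $\Gamma$, $v$, $\nu$, and the $\binom{2M}{M}\le4^M$ derivatives of order at most $M$. We regard all of these as free variables and absorb the product of determinants into $c_0$. Matrices $\Gamma$ for which the product vanishes are limits of the others. Expanding Eq.~(\ref{form}) now proves the claim.

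We next use Warren's theorem \cite{Warren}: $s\ge D$ real polynomials of degree at most $\Delta$ in $D$ variables realize at most $(4e\Delta s/D)^D$ patterns of nonzero signs. In particular, the number is at most $(4e\Delta s)^D$ for every $s\ge1$. Apply this to the real and imaginary parts of the coordinates of our map, shifted by all multiples of $\varepsilon$ in $[-2,2]$, omitting any polynomial that vanishes identically. This gives $s\le2(n+1)^d(4/\varepsilon+1)$ polynomials. The parameters at which none of them vanishes are dense, and $|F_i|\le1$. Hence all vectors $(F_i)_{|i|\le n}$ are covered by at most $(4e\Delta s)^D$ closed cubes of side $\varepsilon$.

Assign each $\xi$ of level $k$ to the first cube containing its vector. By Eqs.~(\ref{p}) and (\ref{decay}), the resulting cells satisfy
\begin{equation}
\|1_c[p-p(\xi_c,\cdot)]\|\le C(\varepsilon+2^{-n}).
\end{equation}
This is at most $e^{-C_1k}/20$ for suitable $n\le Ck$ and $\varepsilon\ge e^{-Ck}$. By Eq.~(\ref{dim}), the logarithm of the number of cells is then at most $C(M+1)4^Mk\le C_25^Mk$ in general, and at most $C_2(M+1)k$ in the passive case. This proves (iii), and with it the result.

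To illustrate it, consider the source of Refs.~\cite{BWW,Ralph}, which consists of two two-mode squeezed vacua with a common squeezing parameter $r$. Quadrature detection, the auxiliary measurement with the signal blocked, and photon counting behind a polarization analyzer are all passive apparatuses with two counters. So is weak-field homodyning of one mode with any local oscillator. One model therefore describes all of them, including runs in which one station counts photons and the other measures a quadrature. The counts in this model are nonnegative integers, as the argument of Ref.~\cite{BWW} demands of a consistent description.

Increasing the gain does not help. Let $V$ be the covariance matrix after the loss, normalized to the identity $\mathbb I$ for the vacuum. The eigenvalues of $V-\mathbb I$ are $\eta(e^{\pm2r}-1)$, with eigenvectors independent of $r$ and $\eta$. For $r\ge r_1>0$ put $\eta_1=\eta(1-e^{-2r})/(1-e^{-2r_1})$. The negative eigenvalues for $(r,\eta)$ and $(r_1,\eta_1)$ coincide, while
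\begin{equation}
\eta_1(e^{2r_1}-1)=\eta\,(1-e^{-2r})e^{2r_1}\le\eta\,(e^{2r}-1).
\end{equation}
For $\eta_1\le1$ the first state is thus a classical mixture of displaced copies of the second. If $\eta_*$ is the threshold (\ref{main}) at $r_1$, a local model exists for all $r\ge r_1$ whenever $\eta\le(1-e^{-2r_1})\eta_*$.

These models lie beyond the criterion of Ref.~\cite{JB}. That criterion requires $V\ge\gamma_A\oplus\gamma_B$, where Gaussian smoothing with covariance $\gamma_A\ge0$ or $\gamma_B\ge0$ makes the Wigner function of every local measurement operator nonnegative. Take one lossy two-mode squeezed vacuum and ideal displaced on/off detectors. The smoothed no-click response has the maximum $2/\sqrt{\det(\mathbb I+\gamma)}$. A nonnegative click response therefore requires $\det(\mathbb I+\gamma)\ge4$, and hence ${\rm Tr}\,\gamma\ge2$. This would imply
\begin{equation}
{\rm Var}(q_A-q_B)+{\rm Var}(p_A+p_B)\ge{\rm Tr}\,\gamma_A+{\rm Tr}\,\gamma_B\ge4,
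\end{equation}
whereas the left side equals $4(1-\eta+\eta e^{-2r})<4$. The criterion fails for all $\eta,r>0$, yet the correlations are local in the range (\ref{main}). This answers the question of Ref.~\cite{JB} in the negative.

The threshold obtained here is very small, and we have not tried to optimize it. We have not shown it to be uniform as the squeezing tends to zero. The argument does not cover arbitrary measurements, more than two stations, or heralding before the settings are chosen. Within these limits, a fixed Gaussian source and a bounded number of counters cease to violate every Bell inequality at a finite loss, however many settings are used. With passive optics, a violation at transmissivity $\eta$ needs at least $C^{-1}\ln(1/\eta)-1$ counters at one of the stations.

\end{document}
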